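\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ta}{\Theta}
\newcommand{\pg}{{\rm PG}}

\begin{document}
\title[The maximum size of a partial spread]{The maximum size of a partial spread via subspace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime power $q$ and integers $n>t\geq 1$, and put $r=n\bmod t$. A theorem of N\u{a}stase and Sissokho states that, for $t>(q^r-1)/(q-1)$, a largest partial $(t-1)$-spread of ${\rm PG}(n-1,q)$ has $(q^n-q^{t+r})/(q^t-1)+1$ members. We give a short, self-contained proof. Earlier proofs of the upper bound descend through a chain of hyperplanes chosen by averaging. Here the bound is read off from one factorization of $1-x^{q^n-1}$, with no hyperplanes, averaging, or induction.
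\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
Throughout, $q$ is a prime power, $n>t\geq1$ are integers, and $r$ is the remainder of $n$ on division by $t$. For $i\geq0$, we write $\ta_i=(q^i-1)/(q-1)$. A family of mutually disjoint $(t-1)$-dimensional subspaces of the projective space $\pg(n-1,q)$ is a {\em partial $(t-1)$-spread}, and the points that it leaves uncovered are its {\em holes}. We write $\mu_q(n,t)$ for the largest number of members in such a family. The survey~\cite{HKK} describes the history of this quantity and its role in coding theory.

The classical lower bound comes from a construction of Beutelspacher~\cite{Be}, which we reproduce in Section~\ref{sec:3}.

\begin{theorem}\label{thm:low}
We have
\[\mu_q(n,t)\geq\frac{q^n-q^{t+r}}{q^t-1}+1.\]
\end{theorem}

This bound was shown to be exact for $r=0$ by Andr\'e~\cite{An}, for $r=1$ by Hong and Patel~\cite{HP} (when $q=2$) and Beutelspacher~\cite{Be}, and for $q=r=2$ and $t>3$ by Kurz~\cite{K1}. El-Zanati et al.~\cite{EJSSS} found that it is not exact for $q=r=2$, $t=3$, and $n\geq8$. N\u{a}stase and Sissokho~\cite{NS} then obtained the following theorem, which is the subject of this paper.

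\begin{theorem}\label{thm:main}
If $t>\ta_r$, then
\[\mu_q(n,t)=\frac{q^n-q^{t+r}}{q^t-1}+1.\]
\end{theorem}

The proof in~\cite{NS} repeatedly passes to a hyperplane with at most the average number of holes, and tracks a congruence for that number along the way. Kurz~\cite{K2,K3} streamlined the argument, and Honold, Kiermaier, and Kurz~\cite{HKK} recast it in terms of divisible codes. The simplest earlier proof that we know is that of Kiermaier and Kurz~\cite{KK}. A multiset of points is {\em $q^{t-1}$-divisible} if the number of its points outside each hyperplane is a multiple of $q^{t-1}$. The holes of a partial $(t-1)$-spread have this property, and Kiermaier and Kurz derive Theorem~\ref{thm:main} from the next result, an equivalent form of~\cite[Theorem~1]{KK}. We state it only for comparison.

\begin{theorem}\label{thm:KK}
The sizes of the $q^{t-1}$-divisible multisets of points over $\F_q$ are exactly the nonnegative integer combinations of the numbers $(q^t-q^j)/(q-1)$, where $0\leq j<t$.
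\end{theorem}

The descent is still present in the proof of Theorem~\ref{thm:KK}, which combines a lemma on restrictions of divisible multisets, an averaging lemma, a digit expansion adapted to the problem, and an induction on $t$.

Our proof needs none of these steps. We view the underlying vector space as the field $\F_{q^n}$, so that a partial spread gives a factorization of $1-x^{q^n-1}$. The numbers $q^t-q^j$ are then simply the exponents in the factor belonging to a member, and the number of uncovered vectors is the degree of the remaining factor. Dividing shows that this degree is a sum of such exponents (Section~\ref{sec:2}). The inequality $\lceil u+v\rceil\leq\lceil u\rceil+\lceil v\rceil$ then gives the upper bound (Section~\ref{sec:3}).

The ingredients are classical. The shape of the polynomial of a subspace is found in Ore~\cite{Or}, and Jamison~\cite{Ja} used products of such polynomials to study coverings by cosets. Products of the form $\prod(1-bx)$ over a point set are familiar in finite geometry (e.g., see~\cite{BBM}). Deng and Zhang~\cite{DZ} recently used the vanishing of the initial coefficients of a related product in their work on the divisibility of Griesmer codes. The sum of ceilings in Section~\ref{sec:3} has the form of the sum in the Griesmer bound~\cite{Gr}. As far as we know, the use of these tools to prove Theorem~\ref{thm:main} is new.

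\section{Subspace polynomials}\label{sec:2}
Regard $V=\F_{q^n}$ as an $n$-dimensional vector space over $\F_q$. A {\em $t$-subspace} is an $\F_q$-subspace of vector space dimension $t$. In this language, a partial $(t-1)$-spread of $\pg(n-1,q)$ is a set of $t$-subspaces of $V$, any two of which meet only in $0$. For a subset $B$ of $V$, define
\[f_B(x)=\prod_{b\in B}(1-bx)\in\F_{q^n}[x].\]
The degree of $f_B$ is the number of nonzero elements of $B$. Since $\prod_{v\in V}(y-v)=y^{q^n}-y$, we have $f_V(x)=1-x^{q^n-1}$.

The first lemma is the standard fact from~\cite{Or} mentioned above.

\begin{lemma}\label{lem:ore}
If $W$ is a $t$-subspace of $V$, then there are $c_0,\ldots,c_{t-1}\in\F_{q^n}$ such that
\[f_W(x)=1+\sum_{j=0}^{t-1}c_jx^{q^t-q^j}.\]
\end{lemma}
\begin{proof}
Some nonzero polynomial $L(y)=\sum_{j=0}^{t}c_jy^{q^j}$ over $\F_{q^n}$ vanishes on a basis of $W$, because this imposes only $t$ homogeneous linear conditions on $t+1$ coefficients. The map $v\mapsto L(v)$ is $\F_q$-linear, so all $q^t$ elements of $W$ are roots of $L$. Hence $c_t\neq0$, and after scaling to $c_t=1$ we have $L(y)=\prod_{w\in W}(y-w)$. Now $f_W(x)=x^{q^t}L(1/x)$ has the stated form.
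\end{proof}

The next lemma is the conclusion that Theorem~\ref{thm:KK} gives for a set of holes, with vectors counted instead of points. Its proof takes the place of the descent.

\begin{lemma}\label{lem:holes}
Let $S$ be a nonempty partial $(t-1)$-spread of $\pg(n-1,q)$, and let $h$ be the number of vectors of $V$ that lie in no member of $S$. Then $h$ is a nonnegative integer combination of the numbers $q^t-q^j$, where $0\leq j<t$.
\end{lemma}
\begin{proof}
Let $A$ be the set of uncovered vectors. As $S$ is nonempty, we have $0\notin A$ and $\deg f_A=h<q^n-1$. Each nonzero vector lies either in $A$ or in exactly one member of $S$, so
\[f_A\prod_{W\in S}f_W=1-x^{q^n-1}.\]
Each $f_W$ has constant term $1$ and can be inverted in $\F_{q^n}[[x]]$ by a geometric series. This gives
\[f_A\equiv\prod_{W\in S}\;\sum_{m\geq0}(1-f_W)^m\pmod{x^{q^n-1}}.\]
The monomial $x^h$ has a nonzero coefficient on the left, and therefore also on the right. By Lemma~\ref{lem:ore}, every monomial on the right is a (possibly empty) product of monomials $x^{q^t-q^j}$ with $0\leq j<t$.
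\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:3}
Denote the value claimed in Theorem~\ref{thm:main} by
\[M=\frac{q^n-q^{t+r}}{q^t-1}+1.\]
The main lemma limits the amount by which a partial spread can exceed $M$. It does not assume that $t>\ta_r$.

\begin{lemma}\label{lem:main}
If $\pg(n-1,q)$ has a partial $(t-1)$-spread of size $M+s$ with $s\geq1$, then
\[\sum_{i=1}^{t}\left\lceil\frac{s}{q^i}\right\rceil\leq\ta_r.\]
\end{lemma}
\begin{proof}
For an integer $m$, put $\varphi(m)=\sum_{i=1}^t\lceil m/q^i\rceil$. Then $\varphi(m+m')\leq\varphi(m)+\varphi(m')$, and for $0\leq j<t$,
\[\varphi(q^t-q^j)=\sum_{i=1}^{t}q^{t-i}-\sum_{i=1}^{j}q^{j-i}=\frac{q^t-q^j}{q-1}.\]
By Lemma~\ref{lem:holes}, the number $h$ of uncovered vectors therefore satisfies $\varphi(h)\leq h/(q-1)$. With $a=q^r-1-s$, this number is
\[h=q^n-1-(M+s)(q^t-1)=aq^t+s.\]
Consequently,
\[a\ta_t+\varphi(s)=\varphi(h)\leq\frac{a(q^t-1)+(a+s)}{q-1}=a\ta_t+\ta_r,\]
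that is, $\varphi(s)\leq\ta_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum in Lemma~\ref{lem:main} has $t$ terms, each at least $1$. So a partial spread with more than $M$ members can exist only if $t\leq\ta_r$. This proves the upper bound.

It remains to prove the lower bound, Theorem~\ref{thm:low}. We follow the usual construction (see~\cite{Be,HKK}), by induction on $n$ through the values $t+r,\,2t+r,\ldots$. If $n=t+r$, then $M=1$ and a single $t$-subspace suffices. If $n\geq2t$, choose a $t$-subspace $U$ of the field $K=\F_{q^{n-t}}$. In the $n$-dimensional space $U\times K$, consider the $t$-subspaces
\[W_c=\{(u,cu):\;u\in U\},\qquad c\in K.\]
A nonzero vector of $W_c$ has $u\neq0$, so it determines $c$ and lies outside $\{0\}\times K$. We may thus add the $q^{n-t}$ subspaces $W_c$ to the partial spread of $\{0\}\times K$ given by the induction hypothesis. The result is a partial spread of size
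\[q^{n-t}+\frac{q^{n-t}-q^{t+r}}{q^t-1}+1=M.\qedhere\]
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
The case $q=r=2$ illustrates how the hypothesis $t>\ta_r=3$ arises. Here a partial spread of size $M+1$ would leave $2^{t+1}+1$ vectors uncovered. For $t=4$, Lemma~\ref{lem:holes} rules this out, since $33$ is not a nonnegative integer combination of $15$, $14$, $12$, and $8$. For $t=3$ there is no obstruction, since $17=7+6+4$, and such partial spreads do exist when $n\geq8$~\cite{EJSSS}.

Our contribution is the proof, and we claim no new bounds. In particular, Lemmas~\ref{lem:holes} and~\ref{lem:main} can also be deduced from Theorem~\ref{thm:KK}, which is more general in that it covers all divisible multisets.

\begin{remark}
Lemma~\ref{lem:main} also applies when $t\leq\ta_r$, although sharper bounds are known in that range. For example, if $t=\ta_r$, it gives $\mu_q(n,t)\leq M+q$, whereas $\mu_q(n,t)\leq M+q-1$ is stated in~\cite{NS} and proved in~\cite{K2}.
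\end{remark}

\end{document}
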